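\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}

\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{The Borsuk-Ulam Conjecture for Joins Fails in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baum, D\k{a}browski, and Hajac conjectured that a compact space $X$ with a free action of a nontrivial compact group $G$ receives no equivariant map from the join $X*G$. Infinite-dimensional counterexamples were found recently. We determine the exact range of dimensions in which the conjecture is true. It holds for all groups when $\dim X\le 1$, and it fails on a two-dimensional compactum for the $p$-adic integers, and indeed for every nontrivial metrizable profinite group of finite cohomological dimension. We also show that each of these groups acts freely on a contractible compactum of dimension at most four.
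\end{abstract}

\section{Introduction}

The join $X*Y$ of two compact spaces is the space of formal segments running from a point of $X$ to a point of $Y$. A group acting on both spaces acts diagonally on the join. Since $\bS^k*\bZ/2=\bS^{k+1}$, the Borsuk-Ulam theorem is a special case of the following statement from \cite{BDH}, in which $X$ is understood to be nonempty.

\begin{conjecture}\label{conj}
If a nontrivial compact group $G$ acts freely on a compact Hausdorff space $X$, then no continuous map $X*G\to X$ is equivariant.
\end{conjecture}

The Type 1 conjecture of \cite{BDH} is the analogous assertion for unital $C^*$-algebras and compact quantum groups. Chirvasitu and Passer \cite{CP} showed that for classical groups it is equivalent to Conjecture \ref{conj}, and they reduced both to the $p$-adic integers $G=\bZ_p$. Conjecture \ref{conj} is true when $G$ has torsion \cite{Vol,Pas} and when $X\to X/G$ is locally trivial \cite{CDT}. On the other hand, Chirvasitu and A.~D\k{a}browski \cite{CD} recently proved that a nontrivial compact abelian group violates it exactly when it is a product of groups $\bZ_p$.

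The spaces in \cite{CD} are infinite products of spheres, and the equivariant maps shift the factors, so infinite dimension is built into the method. This leaves the case in which the covering dimension of $X$ is finite. That case contains the Borsuk-Ulam theorem, and it is the case used in the approach of \cite{CDT} to Menger compacta and the weak Hilbert-Smith conjecture. We settle it in every dimension.

Call a metrizable profinite group \emph{admissible} if it is the inverse limit of a sequence of quotients of finite cohomological dimension $\cd$. Examples are $\bZ_p$, torsion-free compact $p$-adic Lie groups, finitely generated free profinite groups, and all closed subgroups of countable products of these.

\begin{theorem}\label{th.main}
\leavevmode
\begin{enumerate}
\item Conjecture \ref{conj} holds, for every $G$, when $\dim X\le 1$.
\item Every nontrivial admissible group $G$ acts freely on a compact metrizable space $Y$ with $\dim Y=2$ for which there is an equivariant map
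\[
Y*Y\longrightarrow Y.
\]
Restricting the second factor to an orbit gives an equivariant map $Y*G\to Y$, so Conjecture \ref{conj} fails in dimension two.
\end{enumerate}
\end{theorem}

At the cost of two more dimensions, the space itself can be made contractible.

\begin{theorem}\label{th.contr}
Every admissible group acts freely on a contractible compact metrizable space of dimension at most four.
\end{theorem}

Neither dimension depends on the group. For instance, both theorems apply to $\bZ_p^r$ for all $r$ and to $\bZ_p^{\mathbb N}$, whereas a discrete group acting freely on a contractible $n$-complex has cohomological dimension at most $n$.

We build $Y$ as an inverse limit in which simplices are repeatedly replaced by other spaces. This technique is familiar from the $p$-adic actions of Raymond and Williams \cite{RW} and from the Edwards-Walsh complexes \cite{Wal}. Inverse limits readily give two-dimensional free $\bZ_p$-spaces with the \emph{shape} of a point, an idea which to our knowledge goes back to Floyd and to Bestvina and Edwards. The difficulty is that a counterexample requires actual maps into the limit. We obtain them by replacing each simplex with a wedge of $2$-spheres whose homology is a coinduced module. Since $G$ is torsion-free, all the higher homotopy groups of such a wedge are summands of coinduced modules, and the obstructions vanish.

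Section \ref{se.one} treats dimension one. Section \ref{se.wedge} contains the facts we need about wedges of spheres, and Section \ref{se.two} constructs $Y$. In Section \ref{se.contr} we prove Theorem \ref{th.contr} and return to the Type 1 conjecture. Groups act on the left, and we refer to \cite{Eng} for dimension theory. Homotopies, homotopy equivalences, and connectivity are non-equivariant unless we say otherwise.

\section{Dimension 1: The Conjecture Holds}\label{se.one}

Fugate and McLean \cite{FM} proved that a compact group acting on a metrizable tree-like continuum has a fixed point. The first part of Theorem \ref{th.main} comes down to a statement of that kind, which we prove directly in order to avoid metrizability.

\begin{proof}[Proof of Theorem \ref{th.main}(1)]
An equivariant map $X*G\to X$ restricts to an equivariant, nullhomotopic map $f:X\to X$. Every nontrivial compact group contains a copy of $\bZ/p$ or of $\bZ_p$ for some prime $p$ (see \cite[Proposition 3.1]{CP}), so we may assume that $G$ is one of these. Let $\chi:G\to\bS^1$ be a character of order $p$. Its kernel $V$ contains every proper closed subgroup of $G$.

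The inverse limit $T$ of $X\xleftarrow{f}X\xleftarrow{f}\cdots$ is a nonempty compact free $G$-space with $\dim T\le1$. By continuity of \v{C}ech cohomology, $T$ is connected and $\check H^1(T;\bZ)=0$. Zorn's lemma provides a minimal nonempty invariant subcontinuum $M\subseteq T$. Any map $M\to\bS^1$ extends to $T$ because $\dim T\le 1$, and hence has a continuous logarithm.

Let $D\subsetneq M$ be closed and invariant. By minimality, the stabilizer of each component of $D$ is proper, so it lies in $V$. If $\Omega$ is the profinite space of components of $D$, then $G/V$ acts freely on $\Omega/V$. This action has a clopen fundamental domain, so there is a $\chi$-equivariant map from $D$ to the $p$th roots of unity.

Since $M$ is connected, it is not a single orbit. Choose an invariant continuous function $\lambda:M\to[0,1]$ which equals $0$ on one nonempty open set and $1$ on another. The supports of $1-\lambda$ and $\lambda$ are proper, so they carry maps $u_0$ and $u_1$ as above. If $\zeta\in\bS^1$ is not a root of unity, then
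\[
u=(1-\lambda)u_0+\lambda\zeta u_1
\]
is a nowhere vanishing function on $M$ with $u(gx)=\chi(g)u(x)$. Write $u=e^h$. By connectedness, $h(gx)-h(x)$ is a constant $c(g)$. The numbers $c(g^m)=mc(g)$ are bounded, so $c(g)=0$ for all $g$. Thus $\chi$ is trivial, a contradiction.
\end{proof}

\section{Coinduced Modules and Wedges of Spheres}\label{se.wedge}

In this section $U$ is a metrizable profinite group with $\cd U\le d<\infty$, and modules are discrete $U$-modules. We recall from \cite[\S I.3]{Ser} that $U$ is torsion-free, that its open subgroups also have $\cd\le d$, and that $H^j(U;N)=0$ for every module $N$ when $j>d+1$. A module is \emph{$\bZ$-free} if it is free abelian, of any rank.

Let $C(U,N)$ be the coinduced module of locally constant functions $U\to N$, with the action $(uf)(v)=u\cdot f(u^{-1}v)$. We call $N$ \emph{relatively injective} if the inclusion $N\to C(U,N)$ of the constants has an equivariant retraction.

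It helps to have a second description. A \emph{measure for $N$} on a profinite $U$-space $\Omega$ is a finitely additive function $\mu$ from the clopen subsets of $\Omega$ to $\mathrm{End}_\bZ(N)$ such that
\[
\mu(\Omega)=\id,\qquad \mu(uO)=u\,\mu(O)\,u^{-1}.
\]
The formula $1_O\,x\mapsto\mu(O)x$ identifies measures on $U$ with equivariant retractions $C(U,N)\to N$. Measures push forward along equivariant maps, and every free profinite $U$-space maps equivariantly to $U$ because its orbit map has a continuous section \cite[Lemma 5.6.5]{RZ}. Therefore \emph{$N$ is relatively injective if and only if it has a measure on some free profinite $U$-space}. In particular, coinduced modules are relatively injective (multiply by characteristic functions), and the class is closed under direct sums.

\begin{lemma}\label{le.ext}
\leavevmode
\begin{enumerate}
\item If $N$ is relatively injective and $F$ is $\bZ$-free, then $\Ext_U^j(F,N)=0$ for $j>0$.
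\item Suppose $D_{d+1}\to\dots\to D_0\to N\to0$ is exact, each $D_j$ is relatively injective, and $N$ is $\bZ$-free. Then $N$ is relatively injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Coinduction is exact and right adjoint to the forgetful functor, so $\Ext^j_U(F,C(U,N))=\Ext^j_\bZ(F,N)$. This proves (1).

If $L$ is $\bZ$-free of finite rank, then $\Ext^j_U(L,-)=H^j(U;\Hom(L,-))$ vanishes for $j>d+1$. A finitely generated module is the cokernel of an injection between two such $L$. By Baer's criterion, every module thus has injective dimension at most $d+2$. For $\bZ$-free $F$, dimension shifting and (1) give
\[
\Ext^1_U(F,N)\cong\Ext^{d+3}_U\bigl(F,\ker(D_{d+1}\to D_d)\bigr)=0.
\]
Taking $F=C(U,N)/N\cong (C(U,\bZ)/\bZ)\otimes N$, which is $\bZ$-free, proves (2).
\end{proof}

For a free abelian group $L$, let $S(L)$ be a wedge of $2$-spheres with $H_2(S(L))=L$. Homotopy classes of maps $S(L)\to S(L')$ correspond to homomorphisms $L\to L'$, so
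\[
T_k(L):=\pi_k(S(L)),\qquad k\ge2,
\]
is a functor of $L$. It takes $\bZ$-free modules to modules. It is not additive in general, and the next lemma is where torsion-freeness makes up for this.

\begin{lemma}\label{le.poly}
Let $L'\to L$ be a surjection of $\bZ$-free modules with relatively injective kernel. Then $T_k(L')\to T_k(L)$ is surjective with relatively injective kernel.
\end{lemma}
\begin{proof}
We first note that for homomorphisms $a,e_1,\dots,e_m:L'\to L'$ of abelian groups,
\begin{equation}\label{eq.poly}
\sum_{R\subseteq\{1,\dots,m\}}(-1)^{m-|R|}\;T_k\Bigl(a+\sum_{i\in R}e_i\Bigr)=0\qquad\text{if } m\ge k.
\end{equation}
Indeed, $a+\sum_{i\in R}e_i$ is the composite of the diagonal $L'\to (L')^{m+1}$, the idempotent $\mathrm{pr}_R$ that keeps the blocks indexed by $\{0\}\cup R$, and the map $(a,e_1,\dots,e_m)$. By Hilton's theorem \cite{Hil}, $T_k((L')^{m+1})$ is a direct sum of groups $\pi_k(\bS^{\ell+1})$, one for each basic Whitehead product of $\ell$ wedge summands. The map $T_k(\mathrm{pr}_R)$ fixes such a group if the product only involves blocks in $\{0\}\cup R$, and kills it otherwise. Only products with $\ell<k$ contribute, and each of them omits one of the blocks $1,\dots,m$. Hence the alternating sum vanishes.

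By Lemma \ref{le.ext} we may write $L'=L\oplus J$ equivariantly, where $J$ has a measure $\mu$ on $U$. Surjectivity follows. Let $N$ be the kernel of $T_k(L')\to T_k(L)$, and for clopen $O\subseteq U$ put
\[
t(O)=T_k(\id_L\oplus\mu(O))|_N\in\mathrm{End}_\bZ(N).
\]
Then $t(\emptyset)=0$, $t(U)=\id$, and $t(uO)=u\,t(O)u^{-1}$.

Let $\Omega$ be the profinite space of nonempty subsets of $U$ with fewer than $k$ elements. The translation action on $\Omega$ has finite stabilizers, so it is free. Given a finite clopen partition $\cP$ of $U$ and $\cS\subseteq\cP$, let $[\cS]\subseteq\Omega$ consist of the sets that meet exactly the members of $\cS$. Define
\[
\nu([\cS])=\sum_{\cR\subseteq\cS}(-1)^{|\cS\setminus\cR|}\;t\Bigl(\bigcup\cR\Bigr).
\]
The set $[\cS]$ is empty only if $\cS=\emptyset$ or $|\cS|\ge k$, and then the sum vanishes, in the latter case by \eqref{eq.poly}. So $\nu$ extends additively to unions of the sets $[\cS]$. By M\"obius inversion, it is the unique additive function on these unions with
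\[
\nu(\{\omega\in\Omega:\omega\subseteq O\})=t(O)
\]
whenever $O$ is a union of members of $\cP$. This uniqueness shows that $\nu$ is unchanged when $\cP$ is refined. Every clopen subset of $\Omega$ is a union of sets $[\cS]$ for some $\cP$, so $\nu$ is a measure for $N$ on $\Omega$.
\end{proof}

A \emph{$U$-complex} is a CW complex on which $U$ acts by permuting cells, such that the stabilizer of each cell is open and fixes the cell pointwise. Each compact subset is then fixed pointwise by an open normal subgroup. We use the following consequence repeatedly. Suppose $s:P\to X$ is an equivariant map of $U$-complexes, and we attach one cell $e$ to $P$ and extend $s$ over it. For a small enough open subgroup $V$, we can instead attach the \emph{orbit of cells} $U/V\times e$ and extend $s$ equivariantly.

A complex is a \emph{bouquet} if it is homotopy equivalent to a possibly empty wedge of $2$-spheres. Equivalently, it is simply connected, $H_2$ is free abelian, and $H_j=0$ for $j\ge3$. If a $U$-complex $X$ is a bouquet, then $\pi_k(X)\cong T_k(H_2(X))$ as modules.

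\begin{lemma}\label{le.enlarge}
Let the $U$-complex $X$ be a bouquet, and let $L=H_2(X)$. Then $X$ is an invariant subcomplex of a $U$-complex $X^+$ which is a bouquet, with $H_2(X)\to H_2(X^+)$ isomorphic to $L\to C(U,L)$.
\end{lemma}
\begin{proof}
Put $M=C(U,L)$ and $S=S(M)$. We construct $U$-complexes $X\subseteq X^2\subseteq X^3\subseteq\cdots$ with compatible maps $S\to X^k$ that extend to equivalences $S\vee\bigvee\bS^k\simeq X^k$. Along with them we construct submodules $K_k\subseteq\pi_k(X^k)$ complementary to the subgroup $\pi_k(S)$.

Attaching orbits of $2$-spheres at vertices of $X$ gives a bouquet $X^2$ and an equivariant surjection $H_2(X^2)\to M$ extending $L\to M$. Let $K_2$ be its kernel, and define $S\to X^2$ by a non-equivariant splitting.

Given $X^k$ and $K_k$, attach an orbit of $(k+1)$-cells along each element of $K_k$ to form $X^{k+1}$. The group $K_k$ is free abelian, and we may choose the equivalence $S\vee\bigvee\bS^k\simeq X^k$ so that the $k$-spheres represent a basis of it. All attaching maps can then be moved into these spheres. Hence $X^{k+1}\simeq S\vee D$, where $D$ is $k$-connected and of dimension at most $k+1$, and so is equivalent to a wedge of $(k+1)$-spheres. In particular $H_2(X^{k+1})=M$ as a module, and the Hurewicz map gives an exact sequence of modules
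\[
0\to T_{k+1}(M)\to\pi_{k+1}(X^{k+1})\to H_{k+1}(X^{k+1})\to0.
\]
The last term is $\bZ$-free, and the first is relatively injective by Lemma \ref{le.poly} applied to $M\to0$. The sequence therefore splits, which supplies $K_{k+1}$. Finally, set $X^+=\bigcup_k X^k\simeq S$.
\end{proof}

The last lemma of this section produces equivariant sections, once the base is replaced by an equivalent complex. Relative groups of a map are those of its mapping cylinder.

\begin{lemma}\label{le.section}
Let $q:X'\to X$ be an equivariant map of $U$-complexes which are bouquets, and assume that $H_2(q)$ is surjective with relatively injective kernel. Let $s:P_0\to X'$ be an equivariant map from a possibly empty $U$-complex. Assume that, with respect to $qs$, the group $H_j(X,P_0)$ is free abelian for $j=2$ and zero for $j\ge3$. Then $s$ extends equivariantly to a $U$-complex $P\supseteq P_0$ so that $qs:P\to X$ is a homotopy equivalence.
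\end{lemma}
\begin{proof}
We attach orbits of cells to $P_0$ in order of dimension, and write $P^k$ for the result of stage $k$. Since $X'$ is simply connected and $\pi_2(q)$ is onto, we can arrange that $P^2$ is simply connected and $\pi_2(P^2)\to\pi_2(X)$ is onto. As $X$ is a bouquet, $qs$ has a homotopy section from this stage on, so it is onto on all homotopy groups.

Suppose that $k\ge2$ and $qs:P^k\to X$ is $k$-connected. Put
\[
Z=\ker\bigl(\pi_k(P^k)\to\pi_k(X)\bigr),\qquad N=\ker\pi_k(q),\qquad C=H_k(P^k,P^{k-1}),
\]
and let $h:\pi_k(P^k)\to C$ be the natural map. The group $Z$ is the image of $\pi_{k+1}(X,P^k)\cong H_{k+1}(X,P^k)$. Since $H_{k+1}(X,P_0)=0$, the sequence of the triple $(X,P^k,P_0)$ shows that $h$ maps $Z$ isomorphically onto the kernel of $H_k(P^k,P_0)\to H_k(X,P_0)$. Here $H_k(P^k,P_0)$ is the group of relative cycles in $C$, which has free quotient, and $H_k(X,P_0)$ is free. So $C/h(Z)$ is $\bZ$-free. By Lemmas \ref{le.ext} and \ref{le.poly}, there is an equivariant homomorphism $c:C\to N$ with $ch=s_*$ on $Z$.

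We use $c$ to correct $s$. For each orbit $U/V\times e$ of $k$-cells, choose a sphere in $X'$ that is based at the image of the center of $e$ and represents $-c(e)$. Let $V'\subseteq V$ be an open subgroup fixing this sphere pointwise. Replace $U/V\times e$ by $U/V'\times e$, with the same attaching maps. This gives a $U$-complex $\widetilde P^k$ and a folding map $\varphi:\widetilde P^k\to P^k$, which is $k$-connected. Define an equivariant map $\tilde s$ by adding the chosen spheres and their translates to $s\varphi$ on the new cells. Then
\[
\tilde s_*=(s_*-ch)\varphi_*\quad\text{on }\pi_k(\widetilde P^k),
\]
and $q\tilde s\simeq qs\varphi$ because $c$ takes values in $N$. Thus $q\tilde s$ is $k$-connected, and $\tilde s_*$ kills the kernel of $\pi_k(q\tilde s)$.

After replacing $(P^k,s)$ by $(\widetilde P^k,\tilde s)$, we may assume that $s_*(Z)=0$. We can now attach an orbit of $(k+1)$-cells along each element of $Z$ and extend $s$, making $qs$ into a $(k+1)$-connected map. The cells of each dimension are modified only once, so the union $P$ is defined and has the required property.
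\end{proof}

\section{Dimension 2: Counterexamples}\label{se.two}

Let $\Gamma$ be a metrizable profinite group with $\cd\Gamma\le d<\infty$, and let $A$ be a simplicial $\Gamma$-complex, possibly infinite. A \emph{$\Gamma$-complex over $A$} is a $\Gamma$-complex $X$ covered by subcomplexes $X_\sigma$, one for each simplex $\sigma$ of $A$, such that
\[
X_\sigma\cap X_\tau=X_{\sigma\cap\tau},\qquad X_\emptyset=\emptyset,\qquad gX_\sigma=X_{g\sigma}.
\]
For a subcomplex $B\subseteq A$ we write $X_B=\bigcup_{\sigma\subseteq B}X_\sigma$. A \emph{map over $A$} is an equivariant map $X\to X'$ taking each $X_\sigma$ into $X'_\sigma$. It is an \emph{equivalence over $A$} if each $X_\sigma\to X'_\sigma$ is a homotopy equivalence; by the gluing lemma the same then holds for each $X_{\partial\sigma}\to X'_{\partial\sigma}$. The following is our substitute for the Edwards-Walsh complex.

\begin{proposition}\label{pr.Q}
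There are a $\Gamma$-complex $Q=Q(A)$ over $A$ and a map $q:Q\to A$ over $A$ with these properties.
\begin{enumerate}
\item $Q_B$ is a bouquet for every simply connected subcomplex $B$. The group $H_j(Q_\sigma,Q_{\partial\sigma})$ is free abelian for $j=2$ and zero for $j\ge3$.
\item There is a map $r$ from $Q$ to the $2$-skeleton $A^{(2)}$, not necessarily equivariant, with $r(Q_\sigma)\subseteq\sigma$ for all $\sigma$.
\item Let $B$ be a simply connected subcomplex, invariant under an open subgroup $U$, with $H_j(B)=0$ for $3\le j\le d+3$. Then $H_2(Q_B)\to H_2(B)$ is surjective, and its kernel is a relatively injective $U$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf 1: Construction.} Put $Q_\sigma=\sigma$ when $\dim\sigma\le2$. We continue by skeleta, maintaining the following conditions for all subcomplexes $B$ treated so far: the inclusion $B^{(2)}\subseteq Q_B$ is an isomorphism on $\pi_0$ and $\pi_1$, and $H_*(Q_B,B^{(2)})$ is free and concentrated in degree $2$. These imply that $Q_B$ is a bouquet when $B$ is simply connected.

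Choose a simplex $\sigma$ in each orbit of the next dimension. Since $\dim\sigma\ge3$, the complex $Q_{\partial\sigma}$ is a bouquet, say with $H_2=L$. Apply Lemma \ref{le.enlarge} to the stabilizer $\Gamma_\sigma$, put $Q_\sigma=(Q_{\partial\sigma})^+$, and translate the new cells over the orbit of $\sigma$. The relative homology of $(Q_\sigma,Q_{\partial\sigma})$ is the free abelian group $C(\Gamma_\sigma,L)/L$ in degree $2$, so the conditions persist by excision and van Kampen's theorem. The map $q$ extends over $Q_\sigma$ because $\sigma$ is contractible and fixed pointwise by $\Gamma_\sigma$.

\medskip
{\bf 2: The map $r$.} Start with the identity on $A^{(2)}$. For $\dim\sigma\ge3$ the skeleton $\sigma^{(2)}$ is simply connected. The obstructions to extending $Q_{\partial\sigma}\to\sigma^{(2)}$ over $Q_\sigma$ lie in $H^{j+1}(Q_\sigma,Q_{\partial\sigma};\pi_j(\sigma^{(2)}))$ for $j\ge2$, and these groups vanish by (1).

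\medskip
{\bf 3: The kernel.} The space $Q_B$ is the homotopy colimit of the $Q_\sigma$ over the face poset of $B$. Its homology spectral sequence consists of $U$-modules and has two nonzero rows. Row $0$ computes $H_*(B)$, with edge map $q_*$, and row $2$ is a chain complex with terms
\[
D_s=\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_s\subseteq B}H_2(Q_{\sigma_0}).
\]
We get a long exact sequence
\[
\cdots\to H_{s+3}(B)\to H_s(D)\to H_{s+2}(Q_B)\to H_{s+2}(B)\to H_{s-1}(D)\to\cdots.
\]
It shows that $H_2(Q_B)\to H_2(B)$ is onto, that its kernel is $H_0(D)$, and that $H_s(D)=0$ for $1\le s\le d$. The kernel is $\bZ$-free by (1).

By Lemma \ref{le.ext}(2) it remains to see that $D_s$ is relatively injective. It is a direct sum of modules induced from the stabilizers $V\subseteq U$ of chains $\sigma_0\subsetneq\dots\subsetneq\sigma_s$. The $V$-module $H_2(Q_{\sigma_0})$ is zero or of the form $C(\Gamma_{\sigma_0},L)$, so it has a measure on the free $V$-space $\Gamma_{\sigma_0}$. The induced module then has a measure on the free $U$-space $U\times_V\Gamma_{\sigma_0}$.
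\end{proof}

For a finite group $H$, let $E_n(H)=H^{*(n+1)}$. This is a finite, free, $(n-1)$-connected $H$-complex of dimension $n$, and $E_n(H)*E_n(H)=E_{2n+1}(H)$. The next lemma lets us pass from infinite complexes to compact ones.

\begin{lemma}\label{le.lift}
Let $P\to X$ be an equivalence over $A$, let $F\subseteq X$ be a finite invariant subcomplex, and let $n\ge0$. For some open normal subgroup $V$ there is a map $F\times E_n(\Gamma/V)\to P$ over $A$, where the part of the domain over $\sigma$ is $(F\cap X_\sigma)\times E_n(\Gamma/V)$.
\end{lemma}
\begin{proof}
Since $F$ lies over a finite invariant subcomplex, we may assume that $A$ is finite. Let $M$ be the mapping cylinder of $P\to X$. It is built from cells with open stabilizers, so each compact subset is fixed pointwise by an open normal subgroup. For every $\sigma$, choose a strong deformation retraction of $M_\sigma$ onto $P_\sigma$. Choose compact invariant sets $F=M^0\subseteq M^1\subseteq\cdots$ such that $M^{j+1}$ contains the track of $M^j\cap M_\sigma$ under this deformation for all $\sigma$. Put $m=\dim F+n$, and let $V$ fix $M^{m+1}$ pointwise.

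Now $F\times E_n(\Gamma/V)$ is a free $\Gamma/V$-complex of dimension $m$. We deform its projection to $F$ through maps over $A$. Suppose that the current map has image in $M^j$ and sends the $(j-1)$-skeleton into $P$. On one $j$-cell from each orbit, apply the deformation of $M_\sigma$, where $\sigma$ is the smallest simplex over which the cell lies. Extend equivariantly, and then extend over the higher cells $e$ using retractions of $e\times[0,1]$ onto $e\times\{0\}\cup\partial e\times[0,1]$. The result is a map over $A$ with image in $M^{j+1}$ that sends the $j$-skeleton into $P$. After the step $j=m$ the whole image lies in $P$.
\end{proof}

For procyclic groups, maps of the following kind appear in \cite[Theorem 3.15]{CP2}, and in \cite{CD} with a similar obstruction argument.

\begin{lemma}\label{le.E}
Let $V\subseteq\Gamma$ be open and normal, $n\ge d+2$, and $m\ge0$. For every sufficiently small open normal subgroup $V'$ there is an equivariant map $E_m(\Gamma/V')\to E_n(\Gamma/V)$.
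\end{lemma}
\begin{proof}
Write $E(H)$ for a contractible free $H$-complex. Since $E_m(H)$ maps equivariantly into the $m$-skeleton of $E(H)$, it suffices to define a map on that skeleton for $H=\Gamma/V'$. By connectivity there is one on the $n$-skeleton when $V'=V$. Given a map on the $j$-skeleton with $j\ge n$, the obstruction to extending it, after a change on the $j$-cells, lies in $H^{j+1}(\Gamma/V';\pi_j(E_n(\Gamma/V)))$. Obstructions are natural under inflation, and the direct limit of these groups is $H^{j+1}(\Gamma;\pi_j(E_n(\Gamma/V)))=0$. So the obstruction vanishes after we shrink $V'$. Finitely many steps reach the $m$-skeleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}(2)]
Write $G=\varprojlim_{i\ge1} G_i$, where $G_i=G/N_i$ has finite cohomological dimension, and put $n_i=\cd G_i+4$. Every open subgroup contains $N_i$ for large $i$. Since $G$ is metrizable, we can therefore choose open normal subgroups $W_i\supseteq N_i$ with $\bigcap_i W_i=1$. Diameters in a simplicial complex will refer to the $\ell^1$ metric on barycentric coordinates.

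\medskip
{\bf 1: The tower.} We construct simplicial $G_i$-complexes $A_i$, the associated $G_i$-complexes $Q_i=Q(A_i)$ with their maps $q_i$ and $r_i$, finite invariant subcomplexes $F_i\subseteq Q_i$, and open normal subgroups $V_i\supseteq N_i$ for $i\ge1$. These will come with equivariant maps
\[
\cdots\to Q_{i+1}\xrightarrow{q_{i+1}}A_{i+1}\xrightarrow{\ a_i\ }Q_i\xrightarrow{\ q_i\ }A_i\to\cdots.
\]
We begin by letting $A_0=Q_0=F_0$ be a point.

Suppose that stage $i$ is complete. Choose an open normal subgroup $V'$ with $N_{i+1}\subseteq V'\subseteq W_{i+1}$, and put $E=E_{n_{i+1}}(G/V')$. If $i\ge1$, apply Lemma \ref{le.E} to $G_i$ and take $V'$ so small that $E$ maps equivariantly to $E_{n_i}(G/V_i)$.

Cover $Q_i\times E$ by all open sets whose images in $A_0,\dots,A_i$ have diameter at most $2^{-i-1}$. Consider the singular simplices of dimension at most $n_{i+1}$ which lie in a member of this cover and also in some $(Q_i)_\sigma\times E$. They form a $\Delta$-complex on which $G_{i+1}$ acts with open stabilizers. Let $A_{i+1}$ be its second barycentric subdivision, and let $a_i$ be evaluation followed by projection to $Q_i$. Using the projection to $E$ as well, we see that:
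\begin{itemize}
\item[(a)] the image in $A_j$, $j\le i$, of any simplex of $A_{i+1}$ has diameter at most $2^{-i-1}$;
\item[(b)] all stabilizers of points of $A_{i+1}$ lie in $W_{i+1}$;
\item[(c)] for $i\ge1$ there is an equivariant map $A_{i+1}\to E_{n_i}(G/V_i)$.
\end{itemize}

For a simplex $\sigma$ of $A_i$, let $B_\sigma\subseteq A_{i+1}$ be the subcomplex formed by the singular simplices lying in $(Q_i)_\sigma\times E$. The singular simplices subordinate to an open cover model the weak homotopy type of a space, and $E$ is $(n_{i+1}-1)$-connected. Hence $a_i:B_\sigma\to(Q_i)_\sigma$ is $n_{i+1}$-connected. Its target is a bouquet, so $B_\sigma$ satisfies the hypothesis of Proposition \ref{pr.Q}(3), with $U$ the stabilizer of $\sigma$ in $G_{i+1}$. It follows that
\begin{equation}\label{eq.local}
a_iq_{i+1}:(Q_{i+1})_{B_\sigma}\longrightarrow(Q_i)_\sigma
\end{equation}
is a $U$-equivariant map of bouquets which is onto on $H_2$, with relatively injective kernel.

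Regard $Q_{i+1}$ as a complex over $A_i$ by means of the subcomplexes $(Q_{i+1})_{B_\sigma}$. We claim that there is a map $P\to Q_{i+1}$ of $G_{i+1}$-complexes over $A_i$ whose composite to $Q_i$ is an equivalence over $A_i$. Build it over one orbit of simplices at a time, in order of dimension. When we reach $\sigma$, the map $P_{\partial\sigma}\to(Q_i)_{\partial\sigma}$ is a homotopy equivalence, so
\[
H_*((Q_i)_\sigma,P_{\partial\sigma})\cong H_*((Q_i)_\sigma,(Q_i)_{\partial\sigma}).
\]
By Proposition \ref{pr.Q}(1), Lemma \ref{le.section} applies to \eqref{eq.local} with $P_0=P_{\partial\sigma}$. It yields $P_\sigma$, which we translate over the orbit of $\sigma$. This proves the claim.

Lemma \ref{le.lift}, followed by $P\to Q_{i+1}$, now gives an open normal subgroup $V_{i+1}\supseteq N_{i+1}$ and a map
\begin{equation}\label{eq.s}
s_{i+1}:F_i\times E_{2n_{i+1}+1}(G/V_{i+1})\longrightarrow Q_{i+1}\qquad\text{over }A_i.
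\end{equation}
Let $F_{i+1}$ be the smallest subcomplex containing its image. This completes stage $i+1$.

\medskip
{\bf 2: The space.} Let $K_i$ be the smallest subcomplex of $A_i$ with $F_i\subseteq(Q_i)_{K_i}$. It is nonempty, finite, and invariant. Since \eqref{eq.s} is a map over $A_i$, we have $K_{i+1}\subseteq\bigcup_{\sigma\subseteq K_i}B_\sigma$, and so $p_i:=q_ia_i$ maps $K_{i+1}$ into $K_i$. Define
\[
Y=\varprojlim\,(K_i,p_i).
\]
This is a nonempty compact metrizable $G$-space, and the action is free by (b).

For $y=(y_i)\in Y$, the points $y_i=q_ia_i(y_{i+1})$ and $r_ia_i(y_{i+1})$ lie in a common simplex of $A_i$. By (a), two points of $Y$ with the same image under $y\mapsto r_ia_i(y_{i+1})$ have $j$th coordinates within $2^{1-i}$ of each other for all $j<i$. Thus $Y$ admits maps with arbitrarily small fibers to finite complexes of dimension at most $2$, and $\dim Y\le2$.

\medskip
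{\bf 3: The map.} Put $\Pi=\prod_{i\ge1}E_{2n_i+1}(G/V_i)$. By (c), $Y$ maps equivariantly to each $E_{n_i}(G/V_i)$. Joining each of these maps with itself gives an equivariant map $Y*Y\to\Pi$. It remains to map $\Pi$ to $Y$.

Define equivariant maps $\phi_i:\Pi\to F_i$ by letting $\phi_0$ be constant and
\[
\phi_{i+1}(z)=s_{i+1}(\phi_i(z),z_{i+1}).
\]
If $\phi_i(z)\in(Q_i)_\sigma$, then $\phi_{i+1}(z)\in(Q_{i+1})_\tau$ for some simplex $\tau\subseteq B_\sigma$, and $p_i(\tau)\subseteq\sigma$. By induction, for all $l\ge i$ the image of $q_l\phi_l(z)$ in $A_i$ lies in $\sigma$. So (a) shows that for fixed $j$ the maps
\[
p_jp_{j+1}\cdots p_{l-1}\,q_l\phi_l:\Pi\longrightarrow K_j
\]
converge uniformly as $l\to\infty$. The limits are equivariant and compatible with the bonding maps, so they define an equivariant map $\Pi\to Y$.

The composite $Y*Y\to\Pi\to Y$ is the map we want. Finally, $\dim Y$ is exactly $2$ by part (1) of the theorem.
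\end{proof}

When $\cd G$ is finite we may take every $G_i$ equal to $G$. Then $Y/G=\varprojlim K_i/G$ has dimension at most $\cd G+4$, so the conjecture cannot be rescued by requiring the orbit space to be finite-dimensional as well. Iterating $Y*G\to Y$ also gives an equivariant map $G^{*\infty}\to Y$. The map asked about in \cite[Question 3.6]{CP} therefore exists even with a two-dimensional target.

\section{Contractible Spaces and the Type 1 Conjecture}\label{se.contr}

Ferry \cite{Fer} proved that a space dominated by a compactum has the homotopy type of a compactum. The next argument is an equivariant variant of that idea, with the pieces arranged as in Kinoshita's contractible continuum without the fixed point property \cite{Kin}. It uses only the statement of Theorem \ref{th.main}(2).

\begin{proof}[Proof of Theorem \ref{th.contr}]
We may assume that $G$ is nontrivial. Let $f$ and $f'$ be the restrictions of $Y*Y\to Y$ to the two copies of $Y$. Then $f$ is nullhomotopic. The segments of the join from $y$ to $y$ and from $f(y)$ to $y$ give equivariant homotopies $f\simeq f'$ and $f^2\simeq f'$. Let $h_t$ be an equivariant homotopy from $h_0=f$ to $h_1=f^2$.

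\medskip
{\bf 1: The mapping torus.} Let $M=Y\times[0,1]/\bigl((y,1)\sim(f(y),0)\bigr)$. It has a projection $\theta:M\to\bR/\bZ$ and a semiflow $\Phi_t$, $t\ge0$, with $\theta\Phi_t=\theta+t$. Since $f$ is nullhomotopic, $\theta$ is a homotopy equivalence. It has a section $\gamma$, given by a path from $f(y_0)$ to $y_0$, where $y_0$ is the endpoint of the nullhomotopy. Choose a homotopy $\Psi_u$ from $\id_M$ to $\gamma\theta$, and write $\theta\Psi_u=\theta+\delta_u$, with $\delta$ continuous and real-valued and $\delta_0=0$. We may assume that
\begin{equation}\label{eq.forward}
\delta_u\ge0\quad\text{and}\quad\delta_1=0.
\end{equation}
Indeed, $\delta_1$ is integer-valued, and for $c\ge\max|\delta|$ we can replace $\Psi$ by the concatenation of
\[
\Phi_{uc},\qquad \Phi_c\Psi_u,\qquad \Phi_{(1-u)c}\,\gamma\bigl(\theta+(1-u)\delta_1\bigr).
\]

\medskip
{\bf 2: Two spirals.} Let $B\subseteq\bR/\bZ\times[0,1]$ be the closure of the spiral $\{(t\bmod1,e^{-t}):t\ge0\}$, which we identify with $[0,\infty)$. Let $\beta:B\to\bR/\bZ$ be the first coordinate. For $b=(x,v)\in B$ write $b+t=(x+t,e^{-t}v)$; this lies in $B$ whenever $e^{-t}v\le1$. Define compact free $G$-spaces
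\[
S^\pm=\{(m,b)\in M\times B:\theta(m)=\pm\beta(b)\}.
\]
The projections $S^\pm\to B$ have sections $b\mapsto(\gamma(\pm\beta(b)),b)$. By \eqref{eq.forward}, the homotopy $(\Psi_u(m),b+\delta_u(m))$ is defined on all of $S^+$, and it shows that $S^+\to B$ is a homotopy equivalence.

The part of $S^-$ over $[0,1]$ consists of the points $([y,1-t],t)$. It is a mapping cylinder of $f$ whose target is the fiber $Y$ over $0$, so $Y\subseteq S^-$ is a cofibration. On $S^-/Y$, consider the homotopy given by $(\Psi_u(m),b-\delta_u(m))$ where this is defined, and by the base point elsewhere. It is continuous because the two rules agree where $b-\delta_u(m)=0$, and it preserves the base point because $\delta_u\ge0$. Hence $S^-/Y\to B$ is also a homotopy equivalence.

\medskip
{\bf 3: Gluing.} The formulas
\[
\rho[y,t]=h_t(y),\qquad \kappa(y,t)=[h_{1-t}(y),t]\qquad(0\le t\le1)
\]
define equivariant maps $\rho:M\to Y$ and $\kappa:Y\times\bR/\bZ\to M$. From them we obtain an equivariant map
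\[
j:S^-\to S^+,\qquad j(m,b)=\bigl(\kappa(\rho(m),\beta(b)),b\bigr),
\]
which commutes with the projections to $B$. We also obtain an equivariant retraction $r:S^-\to Y$, by setting $r([y,1-t],t)=f(y)$ over $[0,1]$ and $r(m,b)=\rho(m)$ over the rest of $B$. These agree over $1$ because $h_0=f$.

Let $C$ be the double mapping cylinder of
\[
Y\xleftarrow{\ r\ }S^-\xrightarrow{\ j\ }S^+.
\]
It is a compact metrizable free $G$-space. Each $S^\pm$ is a countable union of compact sets that embed in $M$, so the countable sum theorem gives $\dim S^\pm\le\dim M\le3$ and $\dim C\le4$.

By step 2, we may replace $S^+$ with $B$, and then with $S^-/Y$, without changing the homotopy type of $C$. So $C$ is a homotopy pushout of $Y\leftarrow S^-\to S^-/Y$. Since $S^-/Y$ is itself a homotopy pushout of $S^-\leftarrow Y\to\mathrm{pt}$, it follows that $C$ is equivalent to the mapping cone of $r|_Y=\id_Y$. This is contractible.
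\end{proof}

For abelian groups, the general problem is now equivalent to the two-dimensional one.

\begin{corollary}
For a nontrivial metrizable compact abelian group $G$, the following are equivalent.
\begin{enumerate}
\item Conjecture \ref{conj} fails for $G$.
\item Conjecture \ref{conj} fails for $G$ on a two-dimensional compact metrizable space.
\item $G$ acts freely on a contractible compact metrizable space of dimension at most four.
\end{enumerate}
\end{corollary}
\begin{proof}
By the theorem of \cite{CD} quoted in the introduction, (1) makes $G$ a product of groups $\bZ_p$. The product is countable, so $G$ is admissible, and (2) and (3) follow. Clearly (2) implies (1). If $H_t$ contracts a compact free $G$-space $X$, then $(x,g,t)\mapsto gH_t(g^{-1}x)$ defines an equivariant map $X*G\to X$, so (3) implies (1).
\end{proof}

For a classical group, the Type 1 conjecture says that a free action of a nontrivial compact group $G$ on a unital $C^*$-algebra $A$ admits no equivariant unital $*$-homomorphism $A\to A\circledast\cC(G)$. The target is the algebra of paths in $A\otimes\cC(G)$ that start in $1\otimes\cC(G)$ and end in $A\otimes1$. Measured by real rank, the threshold is the same as for spaces.

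\begin{corollary}
The Type 1 conjecture for classical compact groups holds whenever $A$ has real rank at most one, and in particular whenever $A$ has stable rank one. For every nontrivial admissible group, it fails for a separable commutative $A$ of real rank two.
\end{corollary}
\begin{proof}
Suppose an equivariant morphism exists. Evaluation at the initial point of a path and at an element of $G$ gives a character of $A$, so the largest commutative quotient of $A$ is $\cC(X)$ with $X\ne\emptyset$. As in the proof of \cite[Proposition 3.5]{CP}, the action descends to a free action on $X$ and the morphism descends to an equivariant map $X*G\to X$. Thus $\dim X\ge2$ by Theorem \ref{th.main}(1). The real rank of $\cC(X)$ is $\dim X$, real rank does not increase in quotients, and stable rank one implies real rank at most one \cite[\S1]{BP}. This proves the first assertion. For the second, take $A=\cC(Y)$.
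\end{proof}

Theorem \ref{th.main} is sharp, but we do not know whether Theorem \ref{th.contr} is. Our results place the least dimension of a contractible example between two and four.

\begin{question}
Can $\bZ_p$ act freely on a contractible compactum of dimension two or three?
\end{question}

\end{document}
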